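\documentclass[letterpaper,11pt]{amsart}

\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[Balanced labellings via tournaments]{Balanced labellings of affine permutation diagrams via tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AF}{\widetilde{F}}
\newcommand{\AG}{\widetilde{G}}
\newcommand{\ASigma}{\widetilde{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yoo and Yun that the column-strict balanced labellings of an affine permutation diagram generate the affine Stanley symmetric function. Each level set of a labelling defines a tournament on the integers, and a comparison of two hooks shows that the labelling is balanced exactly when all these tournaments are transitive. This identifies arbitrary balanced labellings with length-additive factorizations. We also deduce the set-valued formulas of Yoo and Yun for affine stable Grothendieck polynomials and for Grothendieck polynomials, after correcting one inequality in the definition of a set-valued balanced hook.
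\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A reduced word creates the inversions of a permutation one at a time, and the order in which they appear can be recorded in the boxes of the \emph{Rothe diagram}. Fomin, Greene, Reiner, and Shimozono \cite{FGRS}, building on the balanced tableaux of Edelman and Greene \cite{EG}, recognized the resulting labellings by a condition on hooks. When labels may repeat, but not within a column, these \emph{balanced labellings} generate the symmetric functions of Stanley \cite{Stanley}.

Yoo and Yun \cite{YY} carried this theory over to affine permutations, where the generating function is the \emph{affine Stanley symmetric function} of Lam \cite{Lam}. They also introduced a set-valued version, extending the tableaux of Buch \cite{Buch}, which gives affine stable Grothendieck polynomials and, with flags, the Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS}. Their argument rests on a localization lemma, proved by several inductions with nested cases. Cells are then deleted one by one, with an exchange of rows at each step, and the outcome is shown to be independent of the choices made.

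The purpose of this paper is to prove these three formulas more simply. We look at the set of boxes with label at most $t$, and reverse the corresponding pairs in the usual order of $\ZZ$. The result is a tournament. Our one substantial step, Lemma~\ref{lem:transitive}, says that the hook condition is equivalent to the transitivity of these tournaments. A balanced labelling is therefore just a chain in the weak order, whether or not it is column-strict. The diagram stays fixed throughout, and the bijections involve no choices. In the set-valued case, the minimal labels give such a chain, and the other labels are independent decorations of it.

Several ingredients have earlier sources. For staircase tableaux, the passage from hooks to triples is \cite[Lemma 4.3]{EG}, and a version with repeated entries is given by Axelrod-Freed \cite{AF}. Assaf \cite{Assaf} gives another treatment of injective labellings for finite permutations. The closest work is that of Viard \cite{Viard}, who describes the finite and affine weak orders by a pair of inequalities of the form \eqref{eq:balanced}, and obtains Lam's functions from this description. He works with an acyclic digraph that does not depend on the permutation. The hooks of an affine permutation diagram are different, and two cells can lie in each other's hooks. The comparison of two hooks in Lemma~\ref{lem:transitive} is what deals with this. Finally, grouping nonreduced words according to their reductions, as we do in Section~\ref{sec:sv}, is a familiar device for pipe dreams \cite{PS,BFHTW}.

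\begin{remark}
The set-valued formulas require one weak inequality in \cite[Definition 3.1]{YY} to be made strict; see Remark~\ref{rem:correction}. The formula for affine Stanley symmetric functions is proved exactly as stated there. We do not discuss the characterization of diagrams in \cite[Section 4]{YY}, which is a separate topic.
\end{remark}

\section{Affine Diagrams and Balanced Labellings}

\subsection{Affine Permutations}

Fix $n\ge2$. The group $\ASigma_n$ consists of the bijections $u:\ZZ\to\ZZ$ with $u(i+n)=u(i)+n$ and $u(1)+\cdots+u(n)=1+\cdots+n$. We picture $u$ as the sequence $\ldots,u(0),u(1),u(2),\ldots$ and call its entries \emph{strands}. For a \emph{letter} $i\in\ZZ/n\ZZ$, right multiplication by the generator $s_i$ exchanges the strands in positions $i+kn$ and $i+1+kn$ for every $k$. Put
$$\Inv(u)=\{(b,a) : a<b \text{ and } b \text{ stands to the left of } a \text{ in } u\}.$$
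This set is \emph{periodic}, that is, invariant under translation by $(n,n)$. It determines the order of the strands, and hence $u$, since the condition on the sum rules out a shift. If $u(i)<u(i+1)$, then $\Inv(us_i)$ is obtained from $\Inv(u)$ by adding the orbit of $(u(i+1),u(i))$. The length $\ell(u)$ is the number of orbits in $\Inv(u)$ \cite[Section 8.3]{BB}.

A \emph{reduced factorization} of $w\in\ASigma_n$ is a sequence $(v_1,v_2,\ldots)$ in $\ASigma_n$, with all but finitely many terms equal to $\id$, such that $w=v_1v_2\cdots$ and $\ell(w)=\sum_t\ell(v_t)$. We write $w_t=v_1\cdots v_t$, so that $w_0=\id$.

\subsection{Diagrams and Hooks}

Fix $w\in\ASigma_n$. Its \emph{diagram} $D(w)\subset\ZZ\times\ZZ$ has one box for each $(b,a)\in\Inv(w)$, in row $w^{-1}(b)$ and column $a$, in matrix coordinates. We denote this box by $[b,a]$ and identify $D(w)$ with $\Inv(w)$. An orbit of boxes under translation is a \emph{cell}. We say that a strand $b$ is \emph{above} a strand $d$, and $d$ is \emph{below} $b$, if $w^{-1}(b)<w^{-1}(d)$. Thus $[b,a]$ is a box exactly when $b>a$ and $b$ is above $a$.

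The \emph{arm} of a box consists of the boxes to its right in its row, and the \emph{leg} of the boxes under it in its column. Both are finite. Together with the box itself, the \emph{corner}, they form its \emph{hook}.

\begin{definition}[Balanced labellings]
A \emph{labelling} is a periodic map $T:D(w)\to\ZZ_{>0}$. A hook is \emph{balanced} if its corner label is unchanged when its labels are sorted into weakly increasing order, from the end of the arm through the corner to the end of the leg. The labelling is \emph{balanced} if all its hooks are. It is \emph{column-strict} if no label is repeated in a column, and \emph{injective} if the cells carry the labels $1,\ldots,\ell(w)$ once each. Its weight is $x^T=\prod_c x_{T(c)}$, the product being over the cells.
\end{definition}

\subsection{Balanced Labellings and Reduced Factorizations}

Reduced words for the factors of a reduced factorization concatenate to a reduced word for $w$. Hence the sets $\Inv(w_t)$ increase from $\emptyset$ to $D(w)$, gaining $\ell(v_t)$ cells at step $t$. The \emph{canonical labelling} of the factorization gives these cells the label $t$.

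\begin{theorem}\label{thm:bijection}
Taking the canonical labelling is a bijection from the reduced factorizations of $w$ to the balanced labellings of $D(w)$.
\end{theorem}

We prepare for the proof with two lemmas about a subset $A\subseteq D(w)$. Define a tournament on $\ZZ$ as follows: for $a<b$, put $b\to a$ if $[b,a]\in A$, and $a\to b$ otherwise. Note that
\begin{equation}\label{eq:above}
b>a \text{ and } b\to a \quad\Longrightarrow\quad b \text{ is above } a.
\end{equation}
For a box $[b,a]$, let $\delta(b,a)$ be the number of boxes of its leg that are in $A$, minus the number of boxes of its arm that are not in $A$. These boxes are the $[d,a]$ with $d\to a$ and the $[b,d]$ with $d\to b$, where in both cases $d$ ranges over the strands larger than $a$ and below $b$. Writing $\chi$ for the truth value of a statement, we get
\begin{equation}\label{eq:delta}
\delta(b,a)=\sum_{d>a,\ d\text{ below }b}\bigl(\chi(d\to a)-\chi(d\to b)\bigr),
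\end{equation}
a sum with finitely many nonzero terms. Call the set $A$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\delta(b,a)\ge0 \text{ for all } [b,a]\in A,\qquad \delta(b,a)\le0 \text{ for all } [b,a]\in D(w)\setminus A.
\end{equation}

\begin{lemma}\label{lem:levels}
A labelling $T$ is balanced if and only if all its level sets $A_t=\{[b,a]:T[b,a]\le t\}$ are balanced.
\end{lemma}

\begin{proof}
Consider a hook with $m$ boxes in its arm, and take $A=A_t$. The hook has $m+\delta+\varepsilon$ labels that are at most $t$, where $\varepsilon=1$ if the corner is in $A_t$ and $\varepsilon=0$ if not. Sorting puts the $(m+1)$-st smallest label in the corner, and this label is at most $t$ exactly when $\delta+\varepsilon\ge1$. So the corner label is unchanged if and only if, for every $t$, the conditions $\delta+\varepsilon\ge1$ and $\varepsilon=1$ are equivalent. This is \eqref{eq:balanced}.
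\end{proof}

\begin{lemma}[Transitivity]\label{lem:transitive}
A set $A\subseteq D(w)$ is balanced if and only if its tournament is transitive.
\end{lemma}

\begin{proof}
If the tournament is transitive, then every term of \eqref{eq:delta} is $\ge0$ when $b\to a$ and $\le0$ when $a\to b$. So $A$ is balanced.

Now let $A$ be balanced, and suppose that three strands $a<c<b$ form a cycle. Choose them with $c-a$ minimal, and then, for these $a$ and $c$, with $b$ in the lowest possible row. A lowest row exists because $b$ is above $a$ or $c$, by \eqref{eq:above}.

Let $a<d<c$. By minimality, $d$ forms no cycle with two of $a,b,c$. Going around the cycle, we see that $d$ points to all three of them or to none. Such strands $d$ therefore contribute nothing to the sums below.

\smallskip
\emph{Case 1: $c$ is above $b$.} By \eqref{eq:above}, the cycle is $c\to b\to a\to c$, and $b$ is above $a$. Thus $[c,a]$ is a box outside $A$. No strand $d>c$ below $c$ points to $c$, so
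$$\delta(c,a)=\sum_{d>c,\ d\text{ below }c}\chi(d\to a)\ \ge\ \chi(b\to a)=1.$$
This contradicts \eqref{eq:balanced}.

\smallskip
\emph{Case 2: $b$ is above $c$.} Then $b$ is also above $a$, since otherwise $a$ would point to both $b$ and $c$. Thus $[b,a]$ and $[b,c]$ are boxes, and
$$\delta(b,a)-\delta(b,c)=\chi(c\to a)-\chi(c\to b)+\sum_{d>c,\ d\text{ below }b}\bigl(\chi(d\to a)-\chi(d\to c)\bigr).$$
By the choice of $b$, no $d$ in this sum forms a cycle with $a$ and $c$. If our cycle is $a\to b\to c\to a$, then $d\to c$ implies $d\to a$, so the right side is at least $1$. But \eqref{eq:balanced} gives $\delta(b,a)\le0\le\delta(b,c)$, a contradiction. If the cycle runs the other way, then $d\to a$ implies $d\to c$, so the right side is at most $-1$, whereas $\delta(b,a)\ge0\ge\delta(b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
The level sets of a canonical labelling are the sets $\Inv(w_t)$, so the labelling determines the factorization. The tournament of $\Inv(w_t)$ is the left-to-right order of $w_t$. By the two lemmas, the labelling is balanced.

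Conversely, let $T$ be balanced. We construct elements $w_t$ with $\Inv(w_t)=A_t$ by downward induction, starting with $w_t=w$ for large $t$. Put $u=w_t$ and $A=A_{t-1}\subseteq\Inv(u)$. The tournament of $A$ is transitive, and it disagrees with the order of $u$ exactly on $\Inv(u)\setminus A$. If $A\ne\Inv(u)$, then by transitivity there is a disagreement on some adjacent pair $(u(i),u(i+1))$. As $A$ is periodic, we get $A\subseteq\Inv(us_i)$ and $\ell(us_i)=\ell(u)-1$. Replace $u$ by $us_i$ and repeat until $\Inv(u)=A$. This produces $w_{t-1}$, and $v_t=w_{t-1}^{-1}w_t$ is a product of $\ell(w_t)-\ell(w_{t-1})$ generators. Hence $(v_1,v_2,\ldots)$ is a reduced factorization with canonical labelling $T$.
\end{proof}

Restricting to $\ell(v_1)=\cdots=\ell(v_{\ell(w)})=1$ recovers \cite[Theorem 2.11]{YY}.

\begin{corollary}
The reduced words of $w$ are in bijection with the injective balanced labellings of $D(w)$. \qed
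\end{corollary}

\subsection{Column-Strict Labellings and Affine Stanley Symmetric Functions}

A word in the letters $\ZZ/n\ZZ$ is \emph{cyclically decreasing} if no letter $i$ is followed, anywhere later, by $i$ or $i+1$. An affine permutation is cyclically decreasing if one of its reduced words is. The \emph{affine Stanley symmetric function} \cite{Lam} is
$$\AF_w(x)=\sum x_1^{\ell(v_1)}x_2^{\ell(v_2)}\cdots,$$
summed over the reduced factorizations of $w$ whose factors are cyclically decreasing. We now reach the main theorem.

\begin{theorem}[{\cite[Theorem 2.14]{YY}}]\label{thm:stanley}
For every $w\in\ASigma_n$,
$$\AF_w(x)=\sum_T x^T,$$
where $T$ ranges over the column-strict balanced labellings of $D(w)$.
\end{theorem}

The canonical labelling has weight $\prod_t x_t^{\ell(v_t)}$, so the theorem follows from Theorem~\ref{thm:bijection} and the next lemma.

\begin{lemma}\label{lem:strict}
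The canonical labelling of a reduced factorization is column-strict if and only if every factor is cyclically decreasing.
\end{lemma}

\begin{proof}
Apply any reduced word of $v_t$ to $w_{t-1}$, letter by letter. Each exchange moves a strand $a$ one step to the right, past a larger strand $b$, and gives $[b,a]$ the label $t$. So the number of labels $t$ in column $a$ is the number of times $a$ moves right. It remains to show that the word is cyclically decreasing exactly when no strand moves right twice.

The letter $i$ moves a strand right to position $i+1$, where it stays until a letter $i$ or $i+1$ occurs. In a cyclically decreasing word it therefore never moves again. In any other word, take a closest pair of letters of the form $i\cdots i$ or $i\cdots(i+1)$. In the first case no letter in between is $i$ or $i\pm1$, so the two letters cancel and the word is not reduced. In the second case no letter in between is $i$ or $i+1$, so both letters move the same strand to the right.
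\end{proof}

\section{Set-Valued Labellings and Grothendieck Polynomials}\label{sec:sv}

In this section we extend Theorem~\ref{thm:stanley} to nonreduced words. The smallest label in a box will record when its two strands cross, and the other labels will record letters that have no effect.

\subsection{Set-Valued Hooks}

A \emph{set-valued labelling} $T$ assigns a finite nonempty set of positive integers to each box of $D(w)$, periodically. It is \emph{column-strict} if the sets in each column are disjoint. We put $|T|=\sum_c|T(c)|$ and $x^T=\prod_c\prod_{t\in T(c)}x_t$, where $c$ ranges over the cells. Keeping only the smallest label of each box gives an ordinary labelling $\min T$.

\begin{definition}[Set-valued balanced labellings]\label{def:sv}
Given a set-valued hook, let $q$ and $r$ be the smallest labels in its arm and in its leg, with $\min\emptyset=\infty$. A \emph{selection} takes any label from the corner, the minimum or a label $<r$ from each box of the arm, and the minimum or a label $\le q$ from each box of the leg. The hook is \emph{balanced} if every selection is a balanced hook. The labelling $T$ is \emph{balanced} if, for all $i<j<k$, every hook of the subdiagram in rows $i,j,k$ and columns $w(i),w(j),w(k)$ is balanced.
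\end{definition}

\begin{remark}\label{rem:correction}
In \cite[Definition 3.1]{YY} the condition on the arm is printed as $\le r$. The two versions agree for single-valued labellings and for $321$-avoiding $w$, but Theorem~\ref{thm:affgroth} below needs the strict one. Take $w=321$. The coefficient of $x_1^2x_2^2$ in $\AG_w$ is $-1$, from the factorization $(s_2s_1)(s_2s_1)$. The two column-strict labellings of this weight are
$$\begin{array}{cc}\{1\}&\{1,2\}\\ \{2\}&\end{array}
\qquad\text{and}\qquad
\begin{array}{cc}\{2\}&\{1,2\}\\ \{1\}&\end{array}.$$
The second is unbalanced under either version. The first is balanced in our sense, but the weak inequality would exclude it by allowing the selection of $2$ from the arm.
\end{remark}

\subsection{NilHecke Factorizations and Free Boxes}

Let the letter $i$ act on $u\in\ASigma_n$ by $u\mapsto us_i$ if $u(i)<u(i+1)$. Otherwise it leaves $u$ unchanged, and we call it \emph{idle}. This action is right multiplication in the $0$-Hecke algebra, called the nilHecke algebra in \cite{YY}. A \emph{cyclically decreasing nilHecke factorization} of $w$ is a sequence $(v_1,v_2,\ldots)$ of cyclically decreasing elements, almost all equal to $\id$, whose reduced words, applied in turn, take $\id$ to $w$. Recall that a cyclically decreasing element is specified by its set of letters, which may be any proper subset of $\ZZ/n\ZZ$ \cite{LLMSSZ}. The cyclically decreasing orderings of this set differ only by commutations.

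Such a factorization has a \emph{canonical set-valued labelling}. Just after a letter $i$ of $v_t$ has acted, positions $i$ and $i+1$ hold strands $b>a$, and we write $t$ in the cell of $[b,a]$.

To describe these labellings, start with a column-strict balanced labelling $T_0$. By Theorem~\ref{thm:bijection} and Lemma~\ref{lem:strict}, it comes from a reduced factorization with cyclically decreasing factors. Let $I_t$ be the set of letters of the $t$-th factor, and write $b<_t a$ if $b$ stands to the left of $a$ in the partial product $w_t$. Cut the sequence $w_{t-1}$ between positions $i$ and $i+1$ whenever $i\notin I_t$ modulo $n$. This divides it into finite \emph{blocks}. One obtains $w_t$ by moving the rightmost strand of each block, its \emph{leader}, to the left end of that block.

We call a box $[b,a]$ \emph{free at time $t$} for $T_0$ if $b$ is the leader of one of these blocks and $a$ is the leader of the next block to the right. In that case $T_0[b,a]<t$.

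\begin{lemma}\label{lem:hecke}
The canonical set-valued labelling is a bijection from the cyclically decreasing nilHecke factorizations of $w$ to the set-valued labellings $T$ such that
\begin{enumerate}
\item $\min T$ is column-strict and balanced, and
\item every nonminimal label $t$ of a box lies in a box that is free at time $t$ for $\min T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the idle letters leaves a reduced factorization with cyclically decreasing factors, whose canonical labelling is $\min T$. Fix this reduced factorization. We determine the ways of inserting idle letters into its $t$-th factor.

An inserted letter $i\notin I_t$ corresponds to a cut. In a cyclically decreasing word it acts after the letters of the block on its right, and before those of the block on its left. At that moment positions $i$ and $i+1$ hold the leaders $b$ and $a$ of these two blocks. So the letter is idle exactly when $b>a$, that is, when $[b,a]$ is a free box. It then writes $t$ in that box and moves no strand.

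Thus we may insert the letters for any set of free cells, provided that some letter of $\ZZ/n\ZZ$ remains unused. This is automatic. Otherwise the leaders would decrease from left to right, although $b+n$ is a leader whenever $b$ is.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $T_0[b,a]<t$. Then $[b,a]$ is free at time $t$ if and only if no strand $d$ satisfies both $b<_{t-1}d$ and $d<_t a$.
\end{lemma}

\begin{proof}
If the box is free, then the two inequalities put $d$ on opposite sides of the cut between $b$ and $a$, which is impossible. Suppose it is not free. We have $b<_{t-1}a$ and $b<_t a$. If $b$ is not a leader, the leader $d$ of its block satisfies both inequalities. If $b$ is a leader, the leader $d\ne a$ of the next block does.
\end{proof}

\subsection{Affine Stable Grothendieck Polynomials}

The \emph{affine stable Grothendieck polynomial} \cite{Lam} is
$$\AG_w(x)=\sum(-1)^{\ell(v_1)+\ell(v_2)+\cdots-\ell(w)}\,x_1^{\ell(v_1)}x_2^{\ell(v_2)}\cdots,$$
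summed over the cyclically decreasing nilHecke factorizations of $w$.

\begin{theorem}[{\cite[Theorem 3.13]{YY}}]\label{thm:affgroth}
For every $w\in\ASigma_n$,
$$\AG_w(x)=\sum_T(-1)^{|T|-\ell(w)}x^T,$$
where $T$ ranges over the column-strict set-valued balanced labellings of $D(w)$.
\end{theorem}

\begin{proof}
Each letter of $v_t$ writes one label $t$, so the bijection of Lemma~\ref{lem:hecke} preserves weights and signs. We must show that $T$ is column-strict and balanced exactly when it satisfies (1) and (2) of that lemma.

For strands $a<c<b$, put
$$P=T[b,a],\qquad Q=T[b,c],\qquad R=T[c,a],$$
using the set $\{\infty\}$ for a pair that is not a box. Let $p,q,r$ be the minima of these sets. Column-strictness says, for each triple, that $P$ and $R$ share no finite label. Balance of the subdiagram on the triple says that
\begin{equation}\label{eq:local}
\begin{gathered}
p' \text{ lies weakly between } q' \text{ and } r' \text{ for all } p'\in P,\ q'\in Q,\ r'\in R\\
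\text{such that } (q'=q \text{ or } q'<r) \text{ and } (r'=r \text{ or } r'\le q).
\end{gathered}
\end{equation}
Indeed, with three boxes this is Definition~\ref{def:sv}. With two boxes it says $\max Q\le p$ if they share a row, and $\max R\le p$ if they share a column. With fewer boxes it always holds, since $p=\infty$ and one of $q,r$ is $\infty$.

In particular, \eqref{eq:local} puts $p$ weakly between $q$ and $r$, which means that no level set of $\min T$ has a cycle on $a,b,c$. By Lemmas~\ref{lem:levels} and~\ref{lem:transitive}, every column-strict balanced $T$ satisfies (1). So we may assume (1). Then, by the same lemmas, $p$ lies weakly between $q$ and $r$ for every triple.

By Lemma~\ref{lem:free}, condition (2) can also be tested on triples, with $d$ the strand that does not belong to the box. A nonminimal label $t$ fails the test
$$\text{in } P \text{ if } q<t \text{ and } r\le t,\qquad
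\text{in } Q \text{ if } p<t<r,\qquad
\text{in } R \text{ if } p\le t\le q.$$
We compare this test with \eqref{eq:local} and the disjointness of $P$ and $R$. If $p=\infty$, neither imposes anything. Otherwise $p\ne r$ by (1), and there are two cases.
\begin{itemize}
\item If $q\le p<r$, both say that $P\subseteq[p,r)$ and $Q\cap(p,r)=\emptyset$.
\item If $r<p\le q$, both say that $P\subseteq[p,q]$ and $R\cap[p,q]=\emptyset$.
\end{itemize}
Here the brackets denote intervals. The two sets of conditions agree, which proves the theorem.
\end{proof}

\subsection{Flagged Labellings and Grothendieck Polynomials}

Finally, let $w$ be a permutation of $\{1,\ldots,n\}$, extended periodically. We represent the cells of $D(w)$ by the boxes in rows $1,\ldots,n$, which form the Rothe diagram. The letter $0$ does not occur in a nilHecke factorization of $w$. Indeed, the letters that are not idle form a reduced word for $w$, which avoids $0$, so $u(0)\le0<u(1)$ at every stage. Each factor may therefore be written as a decreasing word in $1,\ldots,n-1$. By a theorem of Fomin and Kirillov \cite{FK}, the Grothendieck polynomial $\mathfrak{G}_w(x)$ is the part of the sum defining $\AG_w(x)$ in which, for every $t$, all letters of $v_t$ are at least $t$.

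\begin{theorem}[{\cite[Theorem 3.15]{YY}}]
For every permutation $w$ of $\{1,\ldots,n\}$,
$$\mathfrak{G}_w(x)=\sum_T(-1)^{|T|-\ell(w)}x^T,$$
where $T$ ranges over the column-strict set-valued balanced labellings of the Rothe diagram in which all labels in row $i$ are at most $i$, for each $i$.
\end{theorem}

\begin{proof}
We show that the bijection behind Theorem~\ref{thm:affgroth} matches the two flag conditions. Suppose that all letters of $v_t$ are at least $t$, for every $t$. When $t$ is written in $[b,a]$, the strand $b$ is in a position $\ge t$, and all later letters are $\ge t$. So $b$ finishes in a position $\ge t$, and this position is the row of $[b,a]$.

Otherwise, take the largest $t$ for which $v_t$ has a letter smaller than $t$, and let $i<t$ be the last letter of its decreasing word. This letter writes $t$ in a box $[b,a]$ with $b$ in position $i$. All later letters exceed $t$, so $b$ never moves again. Hence the label $t$ lies in row $i<t$.
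\end{proof}

\begin{thebibliography}{99}

\bibitem{Assaf} S.~Assaf, \emph{An inversion statistic for reduced words}, Adv. in Appl. Math. \textbf{107} (2019), 1--21.

\bibitem{AF} I.~Axelrod-Freed, \emph{Inversions tableaux}, arXiv:2507.11516.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BFHTW} B.~Brubaker, C.~Frechette, A.~Hardt, E.~Tibor, and K.~Weber, \emph{Frozen pipes: lattice models for Grothendieck polynomials}, arXiv:2007.04310.

\bibitem{Buch} A.~S.~Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{EG} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem{FGRS} S.~Fomin, C.~Greene, V.~Reiner, and M.~Shimozono, \emph{Balanced labellings and Schubert polynomials}, European J. Combin. \textbf{18} (1997), 373--389.

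\bibitem{FK} S.~Fomin and A.~N.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Proceedings of the 6th Conference on Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--190.

\bibitem{Lam} T.~Lam, \emph{Affine Stanley symmetric functions}, Amer. J. Math. \textbf{128} (2006), 1553--1586.

\bibitem{LLMSSZ} T.~Lam, L.~Lapointe, J.~Morse, A.~Schilling, M.~Shimozono, and M.~Zabrocki, \emph{$k$-Schur functions and affine Schubert calculus}, Fields Institute Monographs 33, Springer, 2014.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

\bibitem{PS} O.~Pechenik and D.~Searles, \emph{Decompositions of Grothendieck polynomials}, arXiv:1611.02545.

\bibitem{Stanley} R.~P.~Stanley, \emph{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. \textbf{5} (1984), 359--372.

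\bibitem{Viard} F.~Viard, \emph{A new family of posets generalizing the weak order on some Coxeter groups}, arXiv:1508.06141.

\bibitem{YY} H.~Yoo and T.~Yun, \emph{Diagrams of affine permutations, balanced labellings, and symmetric functions}, arXiv:1305.0129.

\end{thebibliography}

\end{document}
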